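\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notationassumption}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

\begin{document}
\title{Definability in Maximal Extensions with Restricted Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Shlapentokh and Videla: countably many prescribed subsets of a field $F$ can be made first-order definable in infinitely many extensions of $F$, of any given positive transcendence degree and of infinite algebraic degree. The extension comes from one application of Zorn's Lemma, and neither $F$ nor the subsets need be countable. The same two elementary lemmas also give a short proof of the version in which the extension must lie inside a given field.
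\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the problem of enlarging a field so that some prescribed subsets of it become definable. Throughout, ``definable'' means first-order definable in the language of rings, with parameters. Ziegler \cite{Z} met this problem in his work on undecidable theories of fields, and Shlapentokh and Videla \cite{SV} extended his method to countably many sets at once. We give a new proof of their main theorem \cite[Theorem 1]{SV}, in the following form.

\begin{introthm}\label{thm:A}
Let $A_1,A_2,\ldots$ be subsets of a field $F$, and let $\kappa\geq 1$ be a cardinal. There are infinitely many fields $K\supset F$, no two of them elementarily equivalent, such that $K$ has transcendence degree $\kappa$ over $F$, has infinite degree over every purely transcendental subextension, and each $A_i$ is definable over $K$.
\end{introthm}

In \cite{SV} the sets are countable, and the construction is carried out for countable $F$. Like Ziegler's original and Tyrrell's more recent adaptation \cite[Section 3]{T}, it builds a tower of function fields by an induction with four kinds of steps. Each stage carries a list of elements forbidden to become $q$-th powers, valuations enforcing this, and a condition on decompositions $r=r_1+r_2$ which encodes the sets. The reason for this bookkeeping is that the defining formulas call for $q$-th roots of sums such as $x^q+b^{-1}$. Adjoining such a root produces ramification at the zeros of the sum, and these zeros must be steered away from the valuations already in use.

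We avoid this difficulty by means of the identity
\begin{equation}\label{eq:trace}
\min\bigl(v(u+u^{-1}),0\bigr)=-|v(u)|,
\end{equation}
which holds for every valuation $v$ and every $u\neq0$. In a field without quadratic extensions every element $s$ has the form $u+u^{-1}$, and by \eqref{eq:trace} a $q$-th root of $u$ can ramify only at the \emph{poles} of $s$. There are no zeros to steer. We can therefore forbid ramification of degree divisible by $q$ at all valuations at once, and take a maximal field subject to this restriction. Its constants turn out to be defined by the formula
\[
\forall y\neq0\ \exists z\neq 0:\quad x^q(y^q+y^{-q})=z^q+z^{-q}.
\]
To record $A_i$ we choose another prime $\ell_i$ and forbid ramification of degree divisible by $\ell_i$ above the points of $A_i$. The proof of Theorem \ref{thm:A} occupies Sections \ref{sec:prelim}--\ref{sec:properties}.

Shlapentokh and Videla also state their result in a relative form, where $K$ must lie in a given field $M$ that is only assumed to contain certain radicals \cite[Theorems 3.3 and 4.1(4)]{SV}. It is contained in the next theorem.

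\begin{introthm}\label{thm:B}
Let $F$ be a countable field, let $t$ be transcendental over $F$, and let $M\supseteq F(t)$ be a field. Let $q_0,q_1,\ldots$ be distinct primes different from the characteristic. For each $i\geq0$ let $R_i\in F(T)$ have a pole at infinity of order $d_i$ prime to $q_i$, and suppose that all values of $R_i$ on $M$ are $q_i$-th powers in $M$. Then for any subsets $A_1,A_2,\ldots$ of $F$ there is an infinite algebraic extension $K\subseteq M$ of $F(t)$ such that
\begin{enumerate}
\item each $A_i$ is definable over $K$;
\item every proper finite extension of $K$ in $M$ has degree divisible by some $q_i$.
\end{enumerate}
\end{introthm}

Here $M$ may lack the quadratic extensions used above. In Section \ref{sec:relative} we replace them by a short induction, which needs no approximation theorem, no forbidden elements and no condition on sums. Theorem \ref{thm:A} does not depend on that section. In both theorems $F$ itself may be one of the sets $A_i$.

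Several of our ingredients come from earlier work. Controlling $q$-th powers by valuations is Ziegler's idea, as are the general scheme of Construction \ref{con:relative} and its step (a). Detecting a pole of $x$ by multiplying $x^q$ by an element of order prime to $q$ goes back to J.~Robinson \cite{R}, and passing from a definable set to its multipliers is familiar from Ax \cite{A}. Traces of elements of norm one, of which $u+u^{-1}$ is the simplest kind, were used by Poonen \cite{P} to define integrality. Encoding a set by the existence of radicals is an old device; see \cite{FS}. Finally, for algebraic extensions of $\F_p(t)$, bounds on the $q$-part of local degrees are used together with norm equations to define integral functions in \cite{MSU, SS}, and constants in \cite{SS}.

\section{Technical preliminaries}\label{sec:prelim}

All our valuations take values in $\Q\cup\{\infty\}$ and are trivial on the prime field. We write $vE$ for the group $v(E^\times)$. Besides Hensel's Lemma, we use two basic facts: a valuation extends to any algebraic extension, and
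\begin{equation}\label{eq:index}
(vE':vE)\leq [E':E]
\end{equation}
for a finite extension $E'/E$ and a valuation $v$ of $E'$. (See \cite[Chapter II]{N}.) Our first lemma is standard.

\begin{lemma}\label{le:radical}
Let $\ell$ be a prime different from the characteristic of a field $E$, let $\beta^\ell\in E^\times$, and let $v$ be a valuation of $E(\beta)$. Then $vE(\beta)=vE+\Z v(\beta)$.
\end{lemma}

\begin{proof}
If $v(\beta)\notin vE$, then $vE$ has index $\ell$ in $vE+\Z v(\beta)$, and we are done by \eqref{eq:index}. Otherwise, after dividing $\beta$ by an element of $E$, we may assume that $v(\beta)=0$. Then $X^\ell-\beta^\ell$ has separable reduction, and so does the minimal polynomial $g$ of $\beta$ over the completion $\hat E$. By Hensel's Lemma the reduction of $g$ is irreducible. Thus the residues of the $\beta^j$ with $0\leq j<\deg g$ are linearly independent, so that $v(\sum_{j<\deg g} c_j\beta^j)=\min_j v(c_j)$ for $c_j\in\hat E$. Hence $vE(\beta)=v\hat E=vE$.
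\end{proof}

Next we introduce the elements all of whose poles have order divisible by $q$.

\begin{definition}
For a prime $q$, let $\Z_{(q)}$ be the ring of rational numbers with denominator prime to $q$, and write $q\mid r$ for $r\in q\Z_{(q)}$. For a set $V$ of valuations of a field $E$, put
\begin{align*}
O(V)&=\{x\in E: v(x)\geq0 \text{ for all } v\in V\},\\
W_q(V)&=\{s\in E: q\mid v(s) \text{ for all } v\in V \text{ with } v(s)<0\}.
\end{align*}
\end{definition}

The second lemma shows that a definition of $W_q(V)$ yields one of $O(V)$.

\begin{lemma}\label{le:multiplier}
Suppose that $\Z\subseteq vE\subseteq\Z_{(q)}$ for all $v\in V$, and let $W=W_q(V)$. Then
\[
O(V)=\{x\in E: x^qW\subseteq W\}.
\]
\end{lemma}

\begin{proof}
Let $x\in O(V)$, $s\in W$ and $v\in V$. If $v(x^qs)<0$, then $v(s)<0$, so $q$ divides $v(s)$ and hence also $v(x^qs)$. Thus $x^qs\in W$.

Conversely, suppose that $v(x)=-m/n$ for some $v\in V$, where $m,n$ are coprime positive integers. The group $vE$ contains $1$ and $m/n$, so there is $\pi\in E$ with $v(\pi)=1/n$. Put
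\[
s=\frac{\pi}{(1+\pi)^q}.
\]
For $w\in V$ we have $w(s)>0$ if $w(\pi)\neq0$, and $w(s)=-q\,w(1+\pi)$ if $w(\pi)=0$. So $s\in W$. But $v(x^qs)=(1-qm)/n$ is negative and not divisible by $q$, so $x^qs\notin W$.
\end{proof}

\section{Definability Construction}\label{sec:construction}

We now describe the fields of Theorem \ref{thm:A}.

\begin{notationassumption}\label{not:main}
The following is in force in this section and the next.
\begin{itemize}
\item $F$, $A_i$ and $\kappa$ are as in Theorem \ref{thm:A}.
\item $k$ is an algebraically closed extension of $F$ of transcendence degree $\kappa-1$ (that is, $\kappa$ if $\kappa$ is infinite), $t$ is transcendental over $k$, and $\Omega$ is an algebraic closure of $k(t)$.
\item $q,\ell_1,\ell_2,\ldots$ are distinct odd primes different from the characteristic.
\item $V$ is the set of all valuations $v$ of $\Omega$ which are trivial on $k$ and satisfy $vk(t)=\Z$. The restriction of $v$ to $k(t)$ is the order of vanishing at a point of $k\cup\{\infty\}$, and we say that $v$ lies above this point.
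\item For $v\in V$, $\Gamma_v$ is the group of rational numbers whose denominator is prime to $q$, and is also prime to $\ell_i$ for every $i$ such that $v$ lies above a point of $A_i$.
\end{itemize}
\end{notationassumption}

\begin{construction}\label{con:main}
Let $K$ be maximal among the fields between $k(t)$ and $\Omega$ satisfying
\[
vK\subseteq\Gamma_v\quad\text{for all } v\in V.
\]
This condition holds for $k(t)$ and is preserved by unions of chains, so $K$ exists by Zorn's Lemma.
\end{construction}

\section{Properties of $K$}\label{sec:properties}

We regard the members of $V$ as valuations of $K$. Note that $\Z\subseteq vK\subseteq\Z_{(q)}$ for all of them.

\begin{theorem}\label{thm:properties}
The field $K$ has the following properties.
\begin{enumerate}
\item $K$ has no extension of degree $2$.
\item Let $\ell$ be a prime different from the characteristic. An element $u\in K^\times$ is an $\ell$-th power in $K$ if and only if $v(u)/\ell\in\Gamma_v$ for all $v\in V$.
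\item $W_q(V)=\{y^q+y^{-q}: y\in K^\times\}$.
\item $k=\{x\in K:\ \forall y\in K^\times\ \exists z\in K^\times\ \ x^q(y^q+y^{-q})=z^q+z^{-q}\}$.
\item $A_i=\{x\in k:\ \forall y\in K\ \ y^{\ell_i}\neq t-x\}$ for every $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $K'\subseteq\Omega$ had degree $2$ over $K$, then by \eqref{eq:index} we would have $vK'\subseteq\frac12\Gamma_v=\Gamma_v$ for all $v\in V$, contrary to maximality.

(2) The condition is clearly necessary. Suppose that it holds, and let $\beta\in\Omega$ satisfy $\beta^\ell=u$. Lemma \ref{le:radical} gives $vK(\beta)\subseteq\Gamma_v$ for all $v\in V$, so $\beta\in K$ by maximality.

(3) By \eqref{eq:trace}, every element $y^q+y^{-q}$ lies in $W_q(V)$. Conversely, let $s\in W_q(V)$. By (1) we can write $s=u+u^{-1}$ with $u\in K^\times$. For each $v\in V$, identity \eqref{eq:trace} shows that $q$ divides the numerator of $v(u)$, so that $v(u)/q\in\Gamma_v$. By (2), $u=y^q$ for some $y\in K^\times$.

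(4) By (3) and Lemma \ref{le:multiplier}, the right side is $O(V)$, which contains $k$. If $x\in K\setminus k$, then $\Omega$ is algebraic over $k(x)$, and the valuation at infinity of $k(x)$ extends to $\Omega$. The extension is nontrivial on $k(t)$, because $\Omega/k(t)$ is algebraic. After rescaling it is a member $v$ of $V$ with $v(x)<0$. Thus $O(V)=k$.

(5) For $x\in k$, the value $v(t-x)$ is $1$ if $v$ lies above $x$, is $-1$ if $v$ lies above $\infty$, and is $0$ otherwise. Moreover, $1/\ell_i\notin\Gamma_v$ exactly when $v$ lies above a point of $A_i$. So by (2), $t-x$ fails to be an $\ell_i$-th power exactly when $x\in A_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Parts (4) and (5) define $A_i$ over $K$, with $t$ as the only parameter. The transcendence degree of $K$ over $F$ is $\kappa$. If $B$ is any transcendence basis of $K/F$ and $b\in B$, then by (1) the field $K$ contains a $2^n$-th root of $b$ for every $n$, so $[K:F(B)]=\infty$.

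To obtain infinitely many fields, fix the $\ell_i$ so as to leave unused an infinite set $Q$ of odd primes different from the characteristic. For $q\in Q$ let $K_q$ be the field constructed with $q$. By (2), $t$ is not a $q$-th power in $K_q$, whereas every element of $K_q$ is a $q'$-th power for each $q'\in Q\setminus\{q\}$. So no two of the fields $K_q$ are elementarily equivalent.
\end{proof}

\section{Extensions Inside a Given Field}\label{sec:relative}

In this section we prove Theorem \ref{thm:B}, and use its notation in place of \ref{not:main}. Replacing $M$ by the algebraic closure of $F(t)$ in $M$, we may assume that $M$ is algebraic over $F(t)$, and so countable. If a valuation $v$ is trivial on $F$, then
\begin{equation}\label{eq:pole}
v(s)<0\leq v(y)\quad\Longrightarrow\quad v(R_i(s+y))=d_i\,v(s).
\end{equation}
In particular, for $c\in F$ the order of $R_i(t+c)$ at infinity is prime to $q_i$, so by \eqref{eq:index} its $q_i$-th roots have degree $q_i$ over $F(t)$. Hence $[M:F(t)]=\infty$. If $F$ is finite, then the $A_i$ are finite and $K=M$ will do. Assume from now on that $F$ is infinite.

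\begin{construction}\label{con:relative}
Let $P_0$ be the set of elements of $M$ transcendental over $F$, and for $i\geq1$ let $P_i=\{1/(t-a): a\in A_i\}$. List the pairs $(i,s)\in\Z_{\geq0}\times M$ so that each occurs infinitely often.

At every stage we have a finite extension $E\subseteq M$ of $F(t)$ and, for each $j\geq0$, a finite set $V_j$ of valuations of $E$, trivial on $F$, such that
\begin{equation}\label{eq:invariant}
\Z\subseteq vE\subseteq\Z_{(q_j)}\quad\text{for all } v\in V_j.
\end{equation}
Initially $E=F(t)$ and all $V_j$ are empty. Whenever $E$ is enlarged, each member of each $V_j$ is replaced by one extension satisfying \eqref{eq:invariant}. On reaching the pair $(i,s)$ we perform the following steps in order.
\begin{enumerate}
\item[(a)] If no $q_j$ divides $[E(s):E]$, replace $E$ by $E(s)$.
\item[(b)] If $s\in E\cap P_i$, add to $V_i$ a valuation $v$, trivial on $F$, with $vE=\Z$ and $v(s)<0$.
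\item[(c)] If $s\in W_{q_i}(V_i)\subseteq E$, choose $c\in F^\times$ such that $R_i(s+c)$ and $R_i(s+c^{-1})$ are defined, are nonzero, and have values divisible by $q_i$ at every $v\in V_i$. Adjoin to $E$ a $q_i$-th root in $M$ of each of these two elements.
\end{enumerate}

We check that (a) and (c) can be carried out. In (a), the ramification indices and residue degrees of the extensions of $v\in V_j$ satisfy $\sum ef=[E(s):E]$, as in any finite extension of function fields of one variable \cite[Chapter IV, Section 1]{C}. So some $e$ is prime to $q_j$, and the corresponding extension satisfies \eqref{eq:invariant}.

In (c), a valuation $v\in V_i$ with $v(s)<0$ imposes no restriction on $c$, by \eqref{eq:pole}. If $v(s)\geq0$, then $v(R_i(s+c^{\pm1}))=0$ unless the residue of $s+c^{\pm1}$ is a zero or a pole of $R_i$. Thus all but finitely many $c$ are suitable. At any extension of any $v\in V_j$, the two roots have values in $\Z_{(q_j)}$. For $j=i$ this holds by the choice of $c$, and for $j\neq i$ because $q_i$ is a unit of $\Z_{(q_j)}$. By Lemma \ref{le:radical}, condition \eqref{eq:invariant} is preserved.

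Let $K$ be the union of the fields $E$. From now on $V_j$ denotes the set of valuations of $K$ obtained from those placed in $V_j$ at some stage. They satisfy \eqref{eq:invariant} with $K$ in place of $E$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We claim that for every $i\geq0$,
\[
W_{q_i}(V_i)=\{s\in K:\ \exists y\in K^\times\ \ R_i(s+y),\,R_i(s+y^{-1})\in (K^\times)^{q_i}\}.
\]
If $s$ belongs to the left side, then step (c) supplies $y$ at any stage $(i,s)$ at which $s\in E$. Conversely, let $s$ and $y$ be as on the right, and let $v\in V_i$ satisfy $v(s)<0$. One of $v(y)$ and $v(y^{-1})$ is nonnegative, so \eqref{eq:pole} gives $q_i\mid d_iv(s)$, and hence $q_i\mid v(s)$. This proves the claim.

By Lemma \ref{le:multiplier}, each ring $O(V_i)$ is therefore definable. By step (b), $O(V_0)$ is the algebraic closure of $F$ in $K$, on which all our valuations are trivial. For $i\geq1$, step (b) also ensures that each $v\in V_i$ is a zero of $t-a$ for some $a\in A_i$, and that every $a\in A_i$ occurs in this way. Such a $v$ is not a zero of $t-x$ for any other $x\in O(V_0)$, because $v(x-a)=0$. Hence
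\[
A_i=\{x\in O(V_0): 1/(t-x)\notin O(V_i)\},
\]
which proves (1).

For $i\geq1$ the element $t$ has no pole in $V_i$, so by step (c) the field $K$ contains a $q_i$-th root of $R_i(t+c)$ for some $c\in F$. Thus $[K:F(t)]\geq q_i$ for all $i\geq 1$, and the degree is infinite.

Finally, let $H\subseteq M$ be a finite extension of $K$ whose degree is divisible by no $q_j$, and let $s\in H$. Once $E$ contains the coefficients of the minimal polynomial of $s$ over $K$, the degree $[E(s):E]=[K(s):K]$ divides $[H:K]$. Step (a) then puts $s$ into $K$. So $H=K$, which proves (2).
\end{proof}

\begin{remark}
For a single set Ziegler needs only one prime, whereas we use a separate prime for the constants. This makes no difference to the ultraproduct arguments for undecidability in \cite{Z} and \cite[Section 5]{SV}. They use (2) only to exclude proper extensions of $K$ in $M$ of degree below a given bound, and for this it is enough to take all the $q_i$ above the bound.
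\end{remark}

\section{Some Questions}

The argument above does not settle the following questions about Theorem \ref{thm:A} for $\kappa=1$.
\begin{enumerate}
\item Can $K$ always be chosen so that every $A_i$ is existentially definable?
\item Can $K$ always be chosen so that every $A_i$ is definable without parameters? In our field this is true of $k$, but the formulas for the $A_i$ involve $t$.
\end{enumerate}

\end{document}
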